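\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}{Question}
\newtheorem{result}{Result}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Intersection properties and adjoints of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a vector configuration, flats of sufficiently large rank have a common point. In an Oriented Matroid (OM) it may be impossible to add such a point. This leads to a classical hierarchy of conditions: the existence of an adjoint implies Levi's intersection property, which implies the generalized Euclidean property, which implies Euclideanness. We prove that none of these implications can be reversed.

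Our first main result is a construction that turns a $3$-polytope with $r$ vertices into a uniform OM of rank $r$, whose intersection properties are governed by the sizes of the facets and by Euler's formula. It gives Euclidean OMs that are not generalized Euclidean in every rank $r\geq 5$, which is best possible, and generalized Euclidean OMs without Levi's property in every rank $r\geq 6$.

The second is an OM of rank $4$ on $18$ elements that has Levi's property but no adjoint.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\M$ be an Oriented Matroid (OM) of rank $r$ on a ground set $E$. By an \emph{extension} of $\M$ we mean an OM of the same rank on $E\cup\{p\}$ that restricts to $\M$ and in which $p$ is not a loop. We say that sets $F_1,\ldots,F_m\subseteq E$ \emph{can be intersected} if $\M$ has an extension in which $p$ lies in the closure of every $F_i$. Flats of rank $2$ and of rank $r-1$ are called \emph{lines} and \emph{hyperplanes}.

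If $\M$ is realizable, then any flats whose coranks sum to less than $r$ can be intersected. In rank $3$ this holds for all OMs, by Levi's enlargement lemma for pseudolines~\cite{Levi}. It fails in rank $4$, where Goodman and Pollack~\cite{GP} found an arrangement of pseudoplanes with three points through which no further pseudoplane can be drawn. The following conditions retain different parts of the realizable behavior, see Bachem and Wanka~\cite{BW} and~\cite[Section 7.5]{BLSWZ}. The OM $\M$
\begin{itemize}
\item is \emph{Euclidean} if any line and any hyperplane can be intersected,
\item is \emph{generalized Euclidean} if any two flats $F,G$ with $\rk F+\rk G\geq r+1$ can be intersected,
\item has \emph{Levi's property} if any $r-1$ hyperplanes can be intersected.
\end{itemize}
The first condition comes from the work of Edmonds, Fukuda and Mandel on OM programming~\cite{Fukuda,Mandel}, where it excludes cycles of non-degenerate simplex pivots. The last one says that the enlargement lemma holds for the vertices of the pseudosphere arrangement of $\M$. A fourth condition, usually called just \emph{the intersection property}, is equivalent to the second one, see Observation~\ref{obs:ip}.

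Still more is required by an \emph{adjoint}, which is an OM of rank $r$ whose elements are the hyperplanes of $\M$. Adjoints were introduced for matroids by Cheung~\cite{Cheung}, and for OMs they were studied in connection with polarity by Billera and Munson~\cite{BM} and by Bachem and Kern~\cite{BK}. The known implications are
\begin{equation}\label{eq:chain}
\text{adjoint}\ \Longrightarrow\ \text{Levi}\ \Longrightarrow\ \text{generalized Euclidean}\ \Longrightarrow\ \text{Euclidean}.
\end{equation}
Realizable OMs and OMs of rank at most $3$ satisfy all four conditions, while the non-Euclidean OMs of~\cite{Fukuda,Mandel} satisfy none. To our knowledge the following has remained open for each of the three arrows.

\begin{quest}\label{q:main}
Can any of the implications in~\eqref{eq:chain} be reversed?
\end{quest}

We answer Question~\ref{q:main} in the negative. For the last two arrows our examples are uniform. A uniform matroid is representable, so the obstruction lies in the orientation alone.

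\begin{result}\label{res:one}
For every $r\geq5$ there is a uniform OM of rank $r$ that is Euclidean but not generalized Euclidean.
\end{result}

The bound on $r$ is optimal. Indeed, two flats in the definition of generalized Euclideanness can be shrunk until their ranks sum to $r+1$, and for $r\leq4$ the only non-trivial case is then that of a line and a hyperplane.

\begin{result}\label{res:two}
For every $r\geq6$ there is a uniform OM of rank $r$ that is generalized Euclidean but does not have Levi's property.
\end{result}

Both results come from one construction, given in Section~\ref{sec:polytopes}. To every facet of a $3$-polytope we associate a flat through a fixed point $x$, in such a way that adjacent facets span only a hyperplane. We then pull each pair of adjacent flats apart, always in the same sense. In a vector configuration the displacements would sum to zero, so this cannot be realized. However, it can be realized at all edges but one, and the exceptional edge may be chosen freely. This allows us to add any intersection point that stays away from $x$ (Proposition~\ref{prop:positive}). Near $x$ a new point has to satisfy one condition for each edge, and Euler's formula shows that there is one condition too many (Proposition~\ref{prop:negative}).

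For the tetrahedron the starting configuration consists of four concurrent lines, which is the V\'amos-type configuration behind the classical non-Euclidean examples. The use of a closed surface to organize a dependency between incidences is familiar from the theory of incidence theorems, see Richter-Gebert~\cite{RG}.

The first arrow is treated in Section~\ref{sec:adjoints}, again by moving a defect through a realizable configuration. Here the example is not uniform.

\begin{result}\label{res:three}
For every $r\geq4$ there is an OM of rank $r$ on $r+14$ elements that has Levi's property but no adjoint.
\end{result}

This bound on $r$ is optimal as well. We do not determine whether Result~\ref{res:two} extends to ranks $4$ and $5$, see Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prel}

We refer to~\cite{BLSWZ} for background and use the following standard facts.
\begin{itemize}
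\item A non-zero alternating map $\chi:E^r\to\{+,-,0\}$ is a chirotope if and only if its support is the set of bases of a matroid and it satisfies the \emph{three-term relations}~\cite[Theorem 3.6.2]{BLSWZ}. These require, for every $(r-2)$-tuple $L$ and all $a,b,c,d\in E$, that the signs
\[
[ab][cd],\qquad -[ac][bd],\qquad [ad][bc]
\]
are all zero or include both $+$ and $-$, where $[ab]=\chi(L,a,b)$.
\item Every OM of rank at most $2$ or corank at most $2$ is realizable.
\item If two covectors $Y,Y'$ have opposite non-zero signs at $z$, then there is a covector $Z$ with $Z(z)=0$ that agrees with $Y\circ Y'$ wherever $Y$ and $Y'$ do not have opposite non-zero signs. We say that $Z$ is obtained by \emph{eliminating} $z$.
\item Given an extension of $\M$, every cocircuit $Y$ of $\M$ extends uniquely to a cocircuit of it. We keep the name $Y$. Then $Y(p)=0$ if and only if $p$ lies in the closure of the zero set of $Y$.
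\end{itemize}
We also use Rado's theorem~\cite{Rado} in this form: vectors chosen generically in subspaces $V_1,\ldots,V_k$, one in each, are linearly independent if and only if $\dim\sum_{i\in J}V_i\geq|J|$ for all $J\subseteq\{1,\ldots,k\}$.

Flats with a common non-loop element can always be intersected, by adding a parallel copy of that element. We will use this without further mention.

An OM has the \emph{intersection property} if for every non-modular pair of flats $F,G$ it has an extension with $p\in\cl F\cap\cl G$ and $p\notin\cl(F\cap G)$. For completeness we explain why this does not add a term to~\eqref{eq:chain}.

\begin{obs}\label{obs:ip}
An OM has the intersection property if and only if it is generalized Euclidean.
\end{obs}
\begin{proof}
Two flats with rank sum at least $r+1$ either share a non-loop or form a non-modular pair. This gives one direction.

Conversely, let $F,G$ be non-modular, let $I$ be a basis of $F\cap G$ and extend it to a basis $I\cup J_0$ of $F$. Then $J_0$ contains a circuit $J$ of $\M/G$. Let $B$ be a basis of $\M/(G\cup J)$. Since $\rk J+\rk(G\cup B)=r+1$, there is an extension with $p\in\cl J\cap\cl(G\cup B)$. Submodularity for $G\cup J\cup\{p\}$ and $G\cup B\cup\{p\}$ gives $p\in\cl G$. Finally, $p\notin\cl I$, because $I\cup J$ is independent.
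\end{proof}

Our OMs are obtained by changing a chirotope inside one hyperplane. Let $A$ be a finite spanning configuration of vectors in $\R^r$, which we identify with their labels. A chirotope \emph{refines} $A$ if it agrees with the sign of the determinant on every basis of $A$. For instance, the chirotope of a sufficiently small perturbation of $A$ refines $A$.

Let $\lambda\neq0$ be a linear form, let $S$ be the set of all elements of $A$ in $\ker\lambda$, and fix $\nu$ with $\lambda(\nu)=1$. For a \emph{height function} $h:S\to\R$ and an $r$-tuple $B$ from $S$ put
\[
\Delta_h(B)=\det\bigl(u+h(u)\nu\bigr)_{u\in B}.
\]
This expression is linear in $h$, and it vanishes if $h$ is the restriction of a linear form. For arbitrary displacement vectors $D(u)$, multilinearity of the determinant gives
\begin{equation}\label{eq:firstorder}
\det\bigl(u+\varepsilon D(u)\bigr)_{u\in B}=\varepsilon\,\Delta_{\lambda\circ D}(B)+O(\varepsilon^2).
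\end{equation}
The next lemma is a variant of the local perturbations of~\cite{Fukuda,Mandel}, see also~\cite[Section 7.3]{BLSWZ}. We prove the version that we need.

\begin{lem}\label{lem:surgery}
Suppose that any $r-1$ elements of $S$ are linearly independent. Let $\chi$ be a chirotope that refines $A$ and let $h:S\to\R$. Define $\chi'(B)=\sign\Delta_h(B)$ if $B\subseteq S$, and $\chi'(B)=\chi(B)$ otherwise. Then $\chi'$ is a chirotope that refines $A$.
\end{lem}
\begin{proof}
No value on a basis of $A$ is changed. In particular, every $r$-set with exactly one element outside $S$ is a basis of $A$, of $\chi$ and of $\chi'$.

We first check basis exchange. Let $B_1,B_2$ be in the support of $\chi'$, let $a\in B_1\setminus B_2$, and put $I=B_1\setminus\{a\}$. We need $b\in B_2$ with $\chi'(I,b)\neq0$. Suppose that $I\subseteq S$. If $B_2\not\subseteq S$, take any $b\in B_2\setminus S$. Otherwise $b$ exists by linear algebra, applied to the vectors $u+h(u)\nu$. Now suppose that $I\not\subseteq S$. Then $I$ spans a hyperplane of $\chi$ that contains at most $r-2$ elements of $S$. As $B_2$ is a subset of $S$ or a basis of $\chi$, it has an element $b$ outside this hyperplane, and $\chi'(I,b)=\chi(I,b)\neq0$.

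A three-term relation is affected only if $L\subseteq S$ and at least two of $a,b,c,d$ lie in $S$. If exactly two do, then in $A$ one term vanishes and the other two are non-zero. These two have opposite signs, which they keep in $\chi'$. If at least three do, then each of the six sets has at most one element outside $S$. Hence the six values of $\chi'$ are those of the configuration obtained from $A$ by replacing every $u\in S$ by $u+\varepsilon h(u)\nu$, for small $\varepsilon>0$. So the relation holds.
\end{proof}

We say that $\chi'$ is obtained from $\chi$ by \emph{lifting $S$ with $h$}.

An extension of a realizable OM need not correspond to a point of $\R^r$. The last lemma of this section provides auxiliary elements that locate every extension approximately.

\begin{lem}\label{lem:net}
For every $\delta>0$ there are a finite configuration $N$ in $\R^r$ and a family $\mathcal S$ of bases of $N$ such that:
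\begin{itemize}
\item[(i)] any two vectors in a member of $\mathcal S$ form an angle less than $\delta$,
\item[(ii)] for every extension of the OM of $N$ there is $\sigma\in\mathcal S$ such that every covector that is positive on $\sigma$ is positive on $p$.
\end{itemize}
Both properties are preserved under small perturbations of $N$.
\end{lem}
\begin{proof}
Say that $\sigma$ \emph{covers} $p$ if some signed circuit has negative part $\{p\}$ and positive part in $\sigma$. By orthogonality of circuits and covectors, it suffices for (ii) that some member of $\mathcal S$ covers $p$.

Start with the $r+1$ vertices of a simplex that has the origin in its interior, and let $\mathcal S$ consist of its facets. Together with $p$ these vectors form an OM of corank $2$. It is realizable, so some facet covers $p$.

Now let $\sigma\in\mathcal S$ and $\emptyset\neq\tau\subseteq\sigma$. Add a new vector
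\[
w=\frac1{|\tau|}\sum_{a\in\tau}a-\eta\sum_{b\in\sigma\setminus\tau}b,\qquad\eta>0,
\]
and replace $\sigma$ by the sets $(\sigma\setminus\{a\})\cup\{w\}$ for $a\in\tau$. If $\sigma$ covers $p$, then so does one of these sets. To see this, realize the corank $2$ OM on $\sigma\cup\{w,p\}$, write the vectors in the basis $\sigma$, and subtract from $p$ the largest multiple of $w$ that keeps all coordinates non-negative.

For $\eta=0$ this step is the stellar subdivision of $\sigma$ at the barycenter of $\tau$. Finitely many such steps, performed in each simplex separately, produce any iterated barycentric subdivision, and hence achieve (i). By continuity the same steps achieve (i) for small $\eta>0$. The argument for (ii) uses only the signs of certain circuits with $r+1$ elements, and these are stable under perturbation.
\end{proof}

\section{Uniform oriented matroids from 3-polytopes}\label{sec:polytopes}

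In this section we prove Results~\ref{res:one} and~\ref{res:two}. Throughout, $P$ is a $3$-polytope with vertex set $\{1,\ldots,r\}$. We first construct an OM $\M_P$ of rank $r$, and then study which of its flats can be intersected.

\subsection{The construction}

Orient the facets of $P$ coherently. If the edge $e$ is traversed from $i$ to $j$ by the boundary of the facet $t$, define the linear form $\lambda_{t,e}(y)=y_j-y_i$ on $\R^r$ and put $H_e=\ker\lambda_{t,e}$. Whenever $e$ and $t$ are given, $t'$ denotes the other facet containing $e$. We have
\begin{equation}\label{eq:forms}
\lambda_{t',e}=-\lambda_{t,e}\qquad\text{and}\qquad\sum_{e\subset t}\lambda_{t,e}=0.
\end{equation}
Up to scaling, the latter is the only linear relation between the forms of one facet. Let $x=(1,\ldots,1)$. For every spanning tree $T$ of the graph of $P$ we have $\bigcap_{e\in T}H_e=\R x$.

For a facet $t$ with $|t|$ vertices let $L_t$ be the space of vectors that are constant on these vertices. Thus $\dim L_t=r-|t|+1\leq r-2$. Put
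\[
s=\min_t\dim L_t.
\]
The orthogonal complement of $L_t$ consists of the vectors with support in $t$ and coordinate sum zero. Hence $L_t+L_{t'}=H_e$ for the two facets at an edge $e$, while for any other family of at least two facets the spaces $L_t$ sum to $\R^r$.

For each facet $t$ choose a generic basis $K_t$ of $L_t$ that lies in the affine hyperplane $\{y_1=1\}$ and has $x$ in the relative interior of its convex hull. For an edge $e$ put
\[
E_e=K_t\cup K_{t'}.
\]
Since $|t|+|t'|\leq r+2$, we have $|E_e|\geq r$. Next choose a generic vector $z\in\R^r$ and let
\[
U=\bigcap_e\operatorname{int}\bigl(\cone(E_e)+\R z\bigr).
\]
The set $E_e$ spans $H_e$, and $x$ is a combination of all its elements with positive coefficients. So $U$ is an open cone that contains $x$. By compactness there is $\delta>0$ with the following property.
\begin{itemize}
\item[(D)] Let $T$ be a spanning tree and let $\sigma$ be a set of non-zero vectors with pairwise angles less than $\delta$. If there is no $e\in T$ such that $\sigma$ lies strictly on one side of $H_e$, then $\sigma\subseteq U$ or $\sigma\subseteq-U$.
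\end{itemize}
Finally take $N$ and $\mathcal S$ from Lemma~\ref{lem:net} for this $\delta$, and perturb $N$ generically. Let $E$ be the configuration formed by all the sets $K_t$, the vector $z$, and $N$.

\begin{lem}\label{lem:generic}
The configuration $E$ has the following properties.
\begin{itemize}
\item[(i)] Any $r-1$ elements are independent, and $r$ elements are dependent if and only if they lie in a common set $E_e$.
\item[(ii)] For distinct edges $e,f$ we have $|E_e\cap E_f|\leq r-2$. Moreover, $E\cap H_e=E_e$.
\item[(iii)] The vector $x$ is not in the span of fewer than $s$ elements.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from Rado's theorem and the above description of the sums of the spaces $L_t$. The intersection in (ii) is empty or a single set $K_t$, and the second statement then follows from (i). For (iii), note that every element is generic in a space whose image in $\R^r/\R x$ has dimension at least $s-1$. So any $s-1$ elements are independent modulo $x$.
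\end{proof}

We now pull adjacent flats apart. Choose a small generic vector $\xi(u)$ for every $u\in\bigcup_tK_t$, and define heights on $E_e$, with respect to the form $\lambda_{t,e}$, by
\[
h_{t,e}(u)=\begin{cases}\lambda_{t,e}(\xi(u))&\text{if }u\in K_t,\\ \lambda_{t,e}(\xi(u))+1&\text{if }u\in K_{t'}.\end{cases}
\]
Constant functions on $E_e$ are restrictions of linear forms, because $u_1=1$ for all $u\in E_e$. Exchanging $t$ and $t'$ replaces $\nu$ by $-\nu$ and $h_{t,e}$ by $1-h_{t,e}$. Hence the numbers
\[
\Delta_e(B)=\Delta_{h_{t,e}}(B),\qquad B\subseteq E_e,
\]
do not depend on the choice of $t$. They are non-zero, since $B$ has rank $r-1$ and $\xi$ is generic. We take $\xi$ so small that the following holds for all $t$ and $e\subset t$.
\begin{itemize}
\item[(H)] There is a linear form $\mu$ on $H_e$ with $\mu=h_{t,e}$ on $K_t$ and $\mu<h_{t,e}$ on $K_{t'}$.
\end{itemize}
This is possible because $\mu=0$ works for $\xi=0$, and $K_t$ is independent.

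Start with the chirotope of $E$ and lift $E_e$ with $h_{t,e}$, for one edge after the other. By Lemmas~\ref{lem:surgery} and~\ref{lem:generic} the outcome is the chirotope of a uniform OM of rank $r$. We denote this OM by $\M_P$.

\subsection{Intersections that exist}

The OM $\M_P$ can be realized except at a single edge, and we can decide which one.

\begin{lem}\label{lem:defect}
For every edge $g$ there are displacement vectors $D_g(u)$, $u\in E$, such that for every edge $e\neq g$ and every $r$-tuple $B$ from $E_e$,
\[
\det\bigl(u+\varepsilon D_g(u)\bigr)_{u\in B}=\varepsilon\,\Delta_e(B)+O(\varepsilon^2).
\]
In particular, for small $\varepsilon>0$ the chirotope of the vectors $u+\varepsilon D_g(u)$ agrees with that of $\M_P$ on all $r$-sets not contained in $E_g$.
\end{lem}
\begin{proof}
Given a vector $d_t\in\R^r$ for each facet, put $a_{t,e}=-\lambda_{t,e}(d_t)$ and
\[
c_e=\lambda_{t,e}(d_{t'}-d_t)=a_{t,e}+a_{t',e}.
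\]
The numbers $a_{t,e}$ can be prescribed arbitrarily, subject to $\sum_{e\subset t}a_{t,e}=0$ for every $t$. So the linear space of attainable vectors $c$ contains the difference of the unit vectors of any two edges of a common facet. By connectivity it contains all vectors with coordinate sum zero. Choose the $d_t$ such that $c_e=1$ for all $e\neq g$.

Set $D_g(u)=\xi(u)+d_t$ for $u\in K_t$, and $D_g(u)=0$ for the remaining elements. For $e\neq g$, the functions $\lambda_{t,e}\circ D_g$ and $h_{t,e}$ differ on $E_e$ by the constant $\lambda_{t,e}(d_t)$. The statement follows from~\eqref{eq:firstorder}.
\end{proof}

\begin{prop}\label{prop:positive}
Let $F,G\subseteq E$ be disjoint, with $|F|+|G|=r+1$ and $2\leq|F|<s$. Then $F$ and $G$ can be intersected in $\M_P$.
\end{prop}
\begin{proof}
Write $F\cup G=\{u_0,\ldots,u_r\}$ and let $B_i$ be the tuple that omits $u_i$. If $F\cup G\subseteq E_f$ for some edge $f$, put $\alpha_i=(-1)^i\Delta_f(B_i)$. Otherwise put $\alpha_i=(-1)^i\det B_i$. In the first case all $\alpha_i$ are non-zero. In the second case some $\alpha_i$ is non-zero: otherwise every $B_i$ would lie in some $E_e$, and by Lemma~\ref{lem:generic}(ii) this would be the same edge for all $i$.

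In both cases Cramer's rule gives $\sum_i\alpha_iu_i=0$, where in the first case we apply it to the lifted vectors and project to $H_f$. Let
\[
q=\sum_{u_i\in F}\alpha_iu_i=-\sum_{u_i\in G}\alpha_iu_i.
\]
Since $F$ and $G$ are independent, $q\neq0$. By Lemma~\ref{lem:generic}(iii) applied to $F$, we have $q\notin\R x$. Hence there is an edge $g$ with $q\notin H_g$. In the first case $q\in H_f$, so $g\neq f$.

Consider the configuration $u(\varepsilon)=u+\varepsilon D_g(u)$. Cramer's rule gives a dependency $\sum_i\alpha_i(\varepsilon)u_i(\varepsilon)=0$ with $\alpha_i(\varepsilon)\to\alpha_i$ as $\varepsilon\to0$. Here, in the first case, we divide the determinants by $\varepsilon$ and use Lemma~\ref{lem:defect}. Thus the vector
\[
p=\sum_{u_i\in F}\alpha_i(\varepsilon)u_i(\varepsilon)
\]
lies in the spans of the perturbed copies of $F$ and of $G$, and it tends to $q$.

For small $\varepsilon>0$, the chirotope of the perturbed configuration together with $p$ refines $E\cup\{q\}$. As $q\notin H_g$, Lemma~\ref{lem:surgery} allows us to lift $E_g$ with $h_{t,g}$ in this chirotope. By Lemma~\ref{lem:defect} the result restricts to $\M_P$. No value on a set containing $p$ has changed, so $p$ is a non-loop in $\cl F\cap\cl G$.
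\end{proof}

\subsection{Intersections that do not exist}

We single out one cocircuit for each side of each edge.

\begin{lem}\label{lem:cocircuits}
For every facet $t$ and edge $e\subset t$ there is a cocircuit $Y_{t,e}$ of $\M_P$ that is zero on $K_t$, is non-negative and not identically zero on $K_{t'}$, and equals $\sign\lambda_{t,e}$ on $E\setminus E_e$.
\end{lem}
\begin{proof}
Write $\lambda=\lambda_{t,e}$ and $h=h_{t,e}$. The linear forms $\mu$ on $H_e$ with $\mu=h$ on $K_t$ and $\mu\leq h$ on $K_{t'}$ form a polyhedron. It is non-empty by (H), and it has a vertex because $E_e$ spans $H_e$. Let $\mu$ be a vertex and let $I\supseteq K_t$ be a set of $r-1$ elements of $E_e$ on which $\mu=h$. Extend $\mu$ to $\R^r$ by $\mu(\nu)=0$.

Replace every $u\in E_e$ by $u+\varepsilon h(u)\nu$, with $\varepsilon>0$ small. This configuration has the same chirotope as $\M_P$ on all $r$-sets containing $I$, so the two have the same cocircuits with zero set $I$. One of them is given by the form $\lambda-\varepsilon\mu$, which has the required signs. It is not identically zero on $K_{t'}$, since $|E_e|\geq r$ and $\M_P$ is uniform.
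\end{proof}

\begin{prop}\label{prop:negative}
Let $T$ be a spanning tree of the graph of $P$, and assign to every $e\in T$ a facet $t(e)$ containing it. Then $\M_P$ has no extension such that
\begin{itemize}
\item $Y_{t(e),e}(p)=0$ for all $e\in T$, and
\item $p\in\cl K_t$ for every facet $t$ that is not a triangle.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that there is such an extension, and take $\sigma\in\mathcal S$ as in Lemma~\ref{lem:net}(ii). For $e\in T$ the cocircuit $Y_{t(e),e}$ vanishes at $p$, so $\sigma$ does not lie strictly on one side of $H_e$. By (D), $\sigma$ is contained in $U$ or in $-U$. In the latter case we reorient $p$, which preserves the hypotheses. We obtain:
\begin{itemize}
\item[($*$)] If a covector of the extension agrees on $N$ with the sign of a linear form that is positive on $U$, then it is positive on $p$.
\end{itemize}
We say that a facet $t$ \emph{serves} its edge $e$ if $Y_{t,e}(p)=+$.

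\begin{claim}
Every edge is served by at least one of its two facets.
\end{claim}
Suppose that neither $Y_{t,e}(p)$ nor $Y_{t',e}(p)$ is positive. By~\eqref{eq:forms} these cocircuits have opposite non-zero signs at $z$. Eliminating $z$ gives a covector $Z$ with $Z(z)=0$ and $Z(p)\neq+$, which is non-negative and not identically zero on $E_e$.

The liftings did not change any $r$-set containing $z$. So $\M_P/z$ is realized by the image of $E$ in $\R^r/\R z$, and $Z$ agrees on $E$ with the sign of a non-zero linear form. This form is non-negative on $\cone(E_e)+\R z$, and hence positive on $U$. This contradicts ($*$).

\begin{claim}
If $k_t$ edges of $T$ are assigned to the facet $t$, then $t$ serves at most $|t|-1-k_t$ edges.
\end{claim}
As $T$ has no cycle, $k_t\leq|t|-1$. If $t$ is not a triangle, then $p\in\cl K_t$ and $t$ serves no edge. So let $t$ be a triangle with edges $e_1,e_2,e_3$. Contracting $K_t$ in the extension gives an OM of rank $2$, which we realize. The cocircuits $Y_{t,e_i}$ become linear forms $f_i$ on a plane.

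Let $v_i\in E_{e_i}\setminus K_t$ be the remaining zero of $Y_{t,e_i}$ in $E$, and let $\{i,j,k\}=\{1,2,3\}$. Then $v_i$ lies in neither $E_{e_j}$ nor $E_{e_k}$. By Lemma~\ref{lem:cocircuits} and~\eqref{eq:forms}, the numbers $f_j(v_i)$ and $f_k(v_i)$ are non-zero and have opposite signs. It follows that the $f_i$ are pairwise independent and satisfy a linear relation with three positive coefficients. So if one of the numbers $f_i(p)$ is positive, then another is negative. Since at least $k_t$ of them vanish, at most $2-k_t$ are positive.

\medskip
Let $P$ have $m$ edges and $n$ facets. The two claims and Euler's formula $r-m+n=2$ give
\[
m\leq\sum_t\bigl(|t|-1-k_t\bigr)=2m-n-(r-1)=m-1,
\]
a contradiction.
\end{proof}

It remains to choose the polytope. The following two theorems are Results~\ref{res:one} and~\ref{res:two}.

\begin{thm}\label{thm:one}
Let $r\geq5$, and let $P$ be obtained from the pyramid over an $(r-2)$-gon by stacking a new vertex on one of the side triangles. Then $\M_P$ is Euclidean but not generalized Euclidean.
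\end{thm}
\begin{proof}
The base $t_0$ is a largest facet, so $s=3$. A line and a hyperplane of the uniform OM $\M_P$ have $2$ and $r-1$ elements. Either they share an element or Proposition~\ref{prop:positive} applies. Thus $\M_P$ is Euclidean.

Let $t_1$ be a triangle containing the apex and the new vertex. Then $t_0$ and $t_1$ share exactly one vertex and together contain all vertices. All facets other than $t_0$ are triangles. Delete one edge from the boundary of each of $t_0$ and $t_1$. The remaining edges of these two facets form a spanning tree, and we assign each of them to the facet that it came from. By Proposition~\ref{prop:negative}, the flats $K_{t_0}$ and $K_{t_1}$ cannot be intersected. Their ranks are $3$ and $r-2$.
\end{proof}

\begin{thm}\label{thm:two}
Let $P$ be a simplicial $3$-polytope with $r\geq6$ vertices. Then $\M_P$ is generalized Euclidean but does not have Levi's property.
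\end{thm}
\begin{proof}
Here $s=r-2$. Let $F,G$ be flats with $\rk F+\rk G\geq r+1$. We may assume that they are disjoint, so both are proper flats. After passing to subsets we have $|F|+|G|=r+1$ and $2\leq|F|\leq|G|$. Since $r\geq6$, we get $|F|\leq\lfloor(r+1)/2\rfloor<r-2$, and Proposition~\ref{prop:positive} applies.

On the other hand, take any spanning tree $T$ and any assignment of facets to its edges. By Proposition~\ref{prop:negative}, the zero sets of the $r-1$ cocircuits $Y_{t(e),e}$ are hyperplanes that cannot be intersected.
\end{proof}

\section{Levi's property and adjoints}\label{sec:adjoints}

Let $\M$ be a loopless OM of rank $r$, and choose one of the two cocircuits $Y_H$ for every hyperplane $H$. An \emph{adjoint} of $\M$ is an OM of rank $r$ on the set of hyperplanes in which $(Y_H(u))_H$ is a cocircuit for every element $u$ of $\M$. We need only one consequence of this definition. For a flat $F$ of $\M$ let $F^*$ be the set of hyperplanes containing $F$. It is an intersection of zero sets of cocircuits of the adjoint, and thus a flat of the adjoint. A maximal chain of flats of $\M$ gives a strictly decreasing chain of such flats, so
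\begin{equation}\label{eq:star}
\rk F^*=r-\rk F.
\end{equation}
In particular, an adjoint is simple.

\subsection{Three planes and nine lines}

We work in $\R^4$ and use projective language. Let $H_j=\ker\lambda_j$, for $j=1,2,3$, be three distinct planes through a line $\ell$, normalized so that $\lambda_1+\lambda_2+\lambda_3=0$. Let $x_1,x_2,x_3$ be distinct points of $\ell$. For $i,j\in\{1,2,3\}$ choose a generic line $L_{ij}\subset H_j$ through $x_i$, and a set $K_{ij}$ of two generic points on it. Let $A$ be the configuration of these $18$ points.

For fixed $i$ the three lines $L_{ij}$ span $\R^4$. Two of the nine lines meet if and only if they share their first or their second index. By Rado's theorem any three elements of $A$ are independent, and the dependent $4$-sets are exactly
\begin{itemize}
\item the $4$-subsets of the three sets $Q_j=K_{1j}\cup K_{2j}\cup K_{3j}$, and
\item the nine sets $C_{im}=K_{ij}\cup K_{ik}$, where $\{j,k,m\}=\{1,2,3\}$.
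\end{itemize}
Put $C=C_{33}=K_{31}\cup K_{32}$. Let $\M$ be obtained from the OM of $A$ by lifting $C$ with a height function $h$ such that $\Delta_h(C)\neq0$. The planes of $\M$ are the planes of $A$ other than $C$, which we call \emph{old}, and the four triples in $C$, which we call \emph{new}.

\begin{prop}\label{prop:noadjoint}
The OM $\M$ has no adjoint.
\end{prop}
\begin{proof}
Suppose that it has one. By~\eqref{eq:star}, every $K_{ij}^*$ is a line of the adjoint. If the union $B$ of two of the pairs $K_{ij}$ is a basis of $\M$, then the two corresponding lines span the adjoint. Indeed, they contain the four planes $\cl(B\setminus\{u\})$ with $u\in B$. These are independent, since $\{u\}^*$ is a flat that contains all of them except $\cl(B\setminus\{u\})$.

For $i=1,2$ the lines $K_{i1}^*,K_{i2}^*,K_{i3}^*$ meet pairwise in the three distinct points $C_{im}$. So they span a flat $X_i$ of rank at most $3$. Since $K_{11}\cup K_{22}$ is a basis, $X_1\cup X_2$ has rank $4$. By submodularity $X_1\cap X_2$ has rank at most $2$. Hence the points $Q_1,Q_2,Q_3$ of the adjoint are collinear.

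As $Q_3\in K_{33}^*$, these points together with $K_{33}^*$ span a flat $X$ of rank at most $3$. It contains the points $Q_1$ and $C_{32}$ of $K_{31}^*$, and the points $Q_2$ and $C_{31}$ of $K_{32}^*$. So $X$ contains both lines. This is impossible, because $K_{31}\cup K_{32}$ is a basis of $\M$.
\end{proof}

\subsection{Intersecting three planes}

As in Section~\ref{sec:polytopes}, the place where realizability fails can be moved.

\begin{lem}\label{lem:move}
Let $C'$ be one of the six sets $C_{im}$ with $i\in\{1,2\}$. There are configurations arbitrarily close to $A$ whose chirotope agrees with that of $\M$ on all $4$-sets other than $C'$.
\end{lem}
\begin{proof}
By symmetry let $C'=C_{1m_1}$, and put $m_3=3$. Choose a linear form $\varphi$ with $\varphi(x_2)=0$ that does not vanish on $\ell$, and scale $x_1,x_3$ so that $\varphi(x_1)=\varphi(x_3)=1$. We move every $u\in K_{ij}$ to $u+\varepsilon\varphi(u)d_{ij}$, where
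\[
\varphi(d_{ij})=0\qquad\text{and}\qquad\lambda_j(d_{ij})=1.
\]
For any such vectors $d_{ij}$, the set $Q_j$ moves into the plane $\ker(\lambda_j-\varepsilon\varphi)$ and the lines $L_{2j}$ still pass through $x_2$. So the $4$-subsets of the $Q_j$ and the sets $C_{2m}$ stay dependent.

Now let $i\in\{1,3\}$ and $m=m_i$, and let $w_j$ span $L_{ij}\cap\ker\varphi$. Then $x_i,w_1,w_2,w_3$ is a basis, and $\lambda_j(w_m)\neq0$ for $j\neq m$. So after choosing $d_{im}$ we can take $d_{ij}=d_{im}+\beta_jw_m$ for $j\neq m$. The two numbers $\beta_j$ are different. Otherwise $\lambda_1,\lambda_2,\lambda_3$ would all take the value $1$ on the same vector.

For $j\neq k$, the determinant of the moved set $K_{ij}\cup K_{ik}$ is a fixed non-zero multiple of
\[
\det(x_i+\varepsilon d_{ij},\,w_j,\,x_i+\varepsilon d_{ik},\,w_k)=\varepsilon\det(x_i,\,w_j,\,d_{ik}-d_{ij},\,w_k).
\]
This vanishes if $m\in\{j,k\}$, and it is a non-zero multiple of $\varepsilon$ otherwise. Hence $C$ and $C'$ are the only dependent $4$-sets that become bases. We take $|\varepsilon|$ small and choose its sign so that $C$ is oriented as in $\M$.
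\end{proof}

\begin{lem}\label{lem:transversal}
Let $I_1,\ldots,I_k$ be independent sets of $A$ with $\sum_a(4-|I_a|)=3$, whose spans have exactly one point $q$ in common. Then they can be intersected in $\M$.
\end{lem}
\begin{proof}
For fixed $i$, the spans of the three sets $C_{im}$ meet only in $x_i$. Since $x_1\neq x_2$, there is a set $C'$ as in Lemma~\ref{lem:move} with $q\notin\spn C'$. Take a configuration from that lemma that is sufficiently close to $A$. By transversality, the perturbed spans of the $I_a$ have a common point $p$ close to $q$. The chirotope of this configuration with $p$ refines $A\cup\{q\}$. By Lemma~\ref{lem:surgery} we can lift $C'$ with the zero function, which makes $C'$ dependent and changes nothing else. This is the required extension of $\M$.
\end{proof}

\begin{prop}\label{prop:levi}
The OM $\M$ has Levi's property.
\end{prop}
\begin{proof}
Consider three distinct planes of $\M$ without a common element. Since any three new planes share an element, at most two are new.

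If two are new, then they share two elements $a,b$, and the third plane is old and contains neither of them. Lemma~\ref{lem:transversal} applies to $\{a,b\}$ and a basis of the third plane.

So assume that at most one plane is new. If the spans of the three planes in $\R^4$ meet in a single point, we again use Lemma~\ref{lem:transversal}. Otherwise they contain a common line $g$. We distinguish two cases.

Suppose that $g\not\subseteq\spn C$. Then all three planes are old. Add to $A$ a point $p\in g\setminus\spn C$ and lift $C$ with $h$. This extension of $\M$ has $p$ on all three planes.

Suppose that $g\subseteq\spn C$. If $g$ contained two elements of $C$, then one of them would belong to all three planes. So we can choose $p\in g$ on none of the six lines spanned by elements of $C$. Then any three elements of $C\cup\{p\}$ are independent. Extend $h$ to $p$ as follows. If one of our planes is a new triple, choose $h(p)$ such that the lifted point $p$ lies in the span of the lifted triple. Otherwise choose $h(p)$ arbitrarily. Now lift $C\cup\{p\}$ with $h$ in the configuration $A\cup\{p\}$. By Lemma~\ref{lem:surgery} we get an extension of $\M$. In it $p$ lies on the new plane, if there is one. It also lies on the old ones among our planes, since no basis of an old plane is contained in $C$.
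\end{proof}

We can now deduce Result~\ref{res:three}.

\begin{thm}\label{thm:three}
For $r\geq4$, the direct sum of $\M$ and $r-4$ coloops has Levi's property but no adjoint.
\end{thm}
\begin{proof}
Adding a coloop $c$ to an OM of rank $k$ preserves Levi's property. Indeed, given $k$ hyperplanes of the sum, either all of them contain $c$, or one is the old ground set. In the latter case at most $k-1$ have the form $H\cup\{c\}$. We intersect these hyperplanes $H$ in the original OM and then add $c$. So the first statement follows from Proposition~\ref{prop:levi}.

Let $W$ be the set of added coloops, and suppose that the sum has an adjoint. By~\eqref{eq:star}, its flat $W^*$ is a matroid of rank $4$ on the planes of $\M$, in which every set $F^*$ is a flat of rank $4-\rk F$. This is all that the proof of Proposition~\ref{prop:noadjoint} uses, so we reach the same contradiction.
\end{proof}

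\section{Conclusions and future work}\label{sec:conclusions}

We have shown that OMs with an adjoint, OMs with Levi's property, generalized Euclidean OMs and Euclidean OMs form four different classes. For the first and the last inclusion we found the exact rank at which the classes begin to differ. Two questions remain.

\subsection{Low rank}

The proof of Theorem~\ref{thm:two} rests on the fact that two flats through $x$ are too large to meet only in $x$. This is no longer true for $r\leq5$, and there the same construction loses generalized Euclideanness together with Levi's property.

\begin{quest}
Does every generalized Euclidean OM of rank $4$ or $5$ have Levi's property?
\end{quest}

In rank $4$ this asks whether any three vertices of a Euclidean arrangement of pseudoplanes lie on a pseudoplane that can be added to the arrangement.

\subsection{Uniform OMs without adjoints}

The obstruction in Proposition~\ref{prop:noadjoint} is already present in the underlying matroid, whereas the obstructions of Section~\ref{sec:polytopes} depend on signs.

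\begin{quest}
Is there a uniform OM that has Levi's property but no adjoint?
\end{quest}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BK}
{\sc A.~Bachem and W.~Kern}, {\em Adjoints of oriented matroids}, Combinatorica, 6 (1986), pp.~299--308.

\bibitem{BW}
{\sc A.~Bachem and A.~Wanka}, {\em Euclidean intersection properties}, J. Combin. Theory Ser. B, 47 (1989), pp.~10--19.

\bibitem{BM}
{\sc L.~J. Billera and B.~S. Munson}, {\em Polarity and inner products in oriented matroids}, European J. Combin., 5 (1984), pp.~293--308.

\bibitem{BLSWZ}
{\sc A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler}, {\em Oriented Matroids}, Cambridge University Press, second~ed., 1999.

\bibitem{Cheung}
{\sc A.~L.~C. Cheung}, {\em Adjoints of a geometry}, Canad. Math. Bull., 17 (1974), pp.~363--365.

\bibitem{Fukuda}
{\sc K.~Fukuda}, {\em Oriented matroid programming}, PhD thesis, University of Waterloo, 1982.

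\bibitem{GP}
{\sc J.~E. Goodman and R.~Pollack}, {\em Three points do not determine a (pseudo-) plane}, J. Combin. Theory Ser. A, 31 (1981), pp.~215--218.

\bibitem{Levi}
{\sc F.~Levi}, {\em Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade}, Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss., 78 (1926), pp.~256--267.

\bibitem{Mandel}
{\sc A.~Mandel}, {\em Topology of oriented matroids}, PhD thesis, University of Waterloo, 1982.

\bibitem{Rado}
{\sc R.~Rado}, {\em A theorem on independence relations}, Quart. J. Math. Oxford Ser., 13 (1942), pp.~83--89.

\bibitem{RG}
{\sc J.~Richter-Gebert}, {\em Meditations on Ceva's theorem}, in The Coxeter Legacy: Reflections and Projections, American Mathematical Society, 2006, pp.~227--254.

\end{thebibliography}

\end{document}
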